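\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dGH}{d_{\textup{GH}}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\wt}{\widetilde}

\title{A short proof of the sharp Gromov-Hausdorff bound between simply connected spaces and the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rodríguez Martín proved that two length spaces at Gromov-Hausdorff distance less than $D$ have isomorphic fundamental groups if their loops of diameter less than $4D$ are nullhomotopic. He deduced that simply connected length spaces are at distance at least $\frac{\pi}{4}$ from the circle, and found a tree attaining this value. We give a short proof of the isomorphism theorem which requires no approximation of loops or homotopies. We thicken a correspondence by $D$, lift it to the product of the universal covers, and observe that both fundamental groups act freely and transitively on the components of the lift. We also include a brief verification of the extremal example.
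\end{abstract}

\section{Introduction}

Unless we say otherwise, the circle $\Sph^1$ carries its arc length metric, of total length $2\pi$, and the spheres $\Sph^n$ carry the analogous angular metrics.

One way to bound the Gromov-Hausdorff (GH) distance between two spaces from below is to exploit a difference in their topology. For the circle, the lower bound $\frac{\pi}{3}$ is known for its distance to any sphere $\Sph^n$ with $n\geq2$ \cite[Theorem B]{LMS} and to any interval \cite[Lemma 2.3]{Ka}. For an arbitrary compact, simply connected geodesic space, Lim, Mémoli and Okutan \cite{LMO} obtained the bound $\frac{\pi}{6}$ and conjectured $\frac{\pi}{3}$. Rodríguez Martín \cite{RM} showed that the right constant is $\frac{\pi}{4}$. The purpose of this article is to simplify his proof. Let us fix some terminology before giving the statements.

Metric spaces are nonempty, and $B(x,r)$ denotes an open ball. In a \textit{length space} the distance between two points is the infimum of the lengths of the paths joining them; the space is \textit{geodesic} if these infima are attained. Balls in a length space are path-connected, and two balls of radius $r$ meet if their centers are at distance $<2r$. A \textit{correspondence} between metric spaces $X$ and $Y$ is a set $R\subseteq X\times Y$ which projects onto both factors. We work with the following description of the GH distance \cite[Theorem 7.3.25]{BBI}, in which $R$ ranges over all correspondences:
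\[
\dGH(X,Y)=\frac12\inf_R\dis(R),\qquad
\dis(R):=\sup_{(a,b),(a',b')\in R}|d_X(a,a')-d_Y(b,b')|.
\]

The following are the main results of \cite{RM}. No compactness or completeness is assumed.

\begin{theorem}\label{thm:example}
Some simply connected geodesic space $\E$ lies at GH distance exactly $\frac{\pi}{4}$ from $\Sph^1$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $D>0$, and let $X$ and $Y$ be length spaces in which every loop of diameter $<4D$ is nullhomotopic. If $\dGH(X,Y)<D$, then $\pi_1(X)\cong\pi_1(Y)$.
\end{theorem}

\begin{cor}\label{cor:circle}
If $X$ is a simply connected length space, then $\dGH(X,\Sph^1)\geq\frac{\pi}{4}$.
\end{cor}

The corollary follows by taking $Y=\Sph^1$ and $D=\frac{\pi}{4}$. Indeed, a loop of diameter $<\pi$ in $\Sph^1$ misses the antipode of its basepoint and is therefore nullhomotopic, while $\pi_1(\Sph^1)\neq0$.

In Section \ref{sec:main} we prove Theorem \ref{thm:main}. The proof in \cite{RM} consists of three subdivision arguments: one shows that nearby loops are homotopic, one approximates a loop of $X$ by a loop of $Y$, and one transfers homotopies. We replace all three by the study of a single open set, the $D$-neighborhood $W$ of a correspondence of distortion $<2D$. The slices of $W$ are connected and lie in balls of radius
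\[
D+2D+D=4D,
\]
and such balls are evenly covered. From there on the metrics play no role. The same argument improves the lower bound of \cite{RM} for the circle with its Euclidean metric (Note \ref{note:euclid}).

\begin{remark}
Transferring loops or maps by subdivision is also the method of Petersen \cite{Pe} and of Sormani and Wei \cite{SW}. A version of Theorem \ref{thm:main} for compact spaces, with a weaker constant, appears in \cite[Section 2]{SW}, where it is traced back to work of Tuschmann and Gromov, among others.

Our ingredients have precedents too. Lemma \ref{lem:balls} is the familiar fact that balls of radius half the systole lift to the universal cover. Adams, Majhi, Manin, Virk and Zava \cite[Section 2]{AMMVZ} observe that the image of a path-connected space in a geodesic space becomes connected when thickened by more than half the distortion; we use this idea on each slice of $W$. Theorem \ref{thm:slices} is in the spirit of the results on maps with connected fibers in \cite{Sm,CGM}, and it ends with a standard fact about commuting group actions. What we contribute is the choice of $W$ and the resulting route to the sharp constant. None of the results mentioned in this remark is assumed below.
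\end{remark}

In Section \ref{sec:example} we prove Theorem \ref{thm:example}. The tree, the correspondence and the idea of checking antipodal pairs all come from \cite{RM}; we only condense the verification. We do not treat the further result of \cite{RM} that this tree is the unique extremal complete $\mathbb{R}$-tree of minimal length.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We use two textbook facts about a connected, locally path-connected space $Y$ (see \cite[Section 1.3]{Ha}).
\begin{itemize}
\item If $Y$ is semilocally simply connected, it has a universal (that is, simply connected) cover $\wt Y\to Y$. The deck group is isomorphic to $\pi_1(Y)$, and it acts freely and transitively on the sheets over any connected, evenly covered open set.
\item If $Y$ is simply connected, each component of any covering space of $Y$ projects homeomorphically onto $Y$.
\end{itemize}
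Below, `evenly covered' always refers to the universal cover.

\begin{lemma}\label{lem:balls}
Let $C>0$ and let $Y$ be a length space whose loops of diameter $<C$ are nullhomotopic. Then $Y$ has a universal cover, and every ball $B(y,C)$ is evenly covered.
\end{lemma}

\begin{proof}
Loops in balls of radius $C/3$ are nullhomotopic, so there is a universal cover $q:\wt Y\to Y$. For $z\in q^{-1}(y)$, let $V_z$ be the set of endpoints of the lifts, starting at $z$, of paths of length $<C$. These sets cover $q^{-1}(B(y,C))$ and each projects onto $B(y,C)$. They are open, since a path of length $<C$ can be prolonged by any sufficiently short path.

Two paths of length $<C$ with the same ends form a loop of length $<2C$, hence of diameter $<C$, so they are path-homotopic. Thus lifts of them start at the same point if and only if they end at the same point. It follows that the $V_z$ are disjoint and that the open map $q$ is injective on each of them.
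\end{proof}

The \textit{slices} of a set $W\subseteq X\times Y$ are the sets $W[x]:=\{y;(x,y)\in W\}$ for $x\in X$, and the analogous subsets of $X$ for $y\in Y$.

\begin{theorem}\label{thm:slices}
Let $X,Y$ be connected, locally path-connected spaces having universal covers, and let $W\subseteq X\times Y$ be open. Suppose that the following conditions hold, and that they also hold with $X$ and $Y$ exchanged.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every slice $W[x]$ is nonempty and connected.
\item Every point of $X$ has an open neighborhood $U$ such that the slices $W[x]$, $x\in U$, all lie in one connected, evenly covered open set $V\subseteq Y$.
\end{enumerate}
Then $\pi_1(X)\cong\pi_1(Y)$.
\end{theorem}

\begin{proof}
Let $p:\wt X\to X$ and $q:\wt Y\to Y$ be the universal covers, with deck groups $G$ and $H$. The group $G\times H$ acts on $\wt W:=(p\times q)^{-1}(W)$, and hence on the set $\mathcal C$ of its components. It suffices to show that each of $G$ and $H$ acts freely and transitively on $\mathcal C$. For then the stabilizer of a component is both a subgroup of $G\times H$ and the graph of a bijection $G\to H$, so that bijection is an isomorphism. By symmetry, we only need to consider $H$.

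For $u\in\wt X$, call the components of $\wt W\cap(\{u\}\times\wt Y)$ the \textit{pieces} over $u$. Let $M$ be the quotient of $\wt W$ obtained by collapsing each piece to a point. We claim that the projection $M\to\wt X$ is a covering. Take $U,V$ as in (ii), and let $V_i$ be the sheets over $V$. The part of $\wt W$ over $p^{-1}(U)$ is the disjoint union of the open sets
\[
A_i:=\wt W\cap\big(p^{-1}(U)\times V_i\big).
\]
The fiber of $A_i\to p^{-1}(U)$ over $u$ is a copy of $W[p(u)]$. By (i), these fibers are exactly the pieces over $u$, one for each sheet $V_i$. The projection $A_i\to p^{-1}(U)$ is open and onto, hence a quotient map, so $A_i$ collapses to an open copy of $p^{-1}(U)$ in $M$. These copies are disjoint, which proves the claim.

Now fix $u\in\wt X$. Since $\wt X$ is simply connected, each component of $M$ has exactly one point over $u$. Since pieces are connected, every clopen subset of $\wt W$ is a union of pieces, so the components of $\wt W$ are the preimages of those of $M$. Therefore each component of $\wt W$ contains exactly one piece over $u$. But $H$ permutes the pieces over $u$ as it permutes the sheets $V_i$, that is, freely and transitively.
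\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a correspondence $R\subseteq X\times Y$ with $\varepsilon:=2D-\dis(R)>0$, and consider the open set
\[
W:=\bigcup_{(a,b)\in R}B(a,D)\times B(b,D).
\]
By Lemma \ref{lem:balls}, both spaces have universal covers and their balls of radius $4D$ are evenly covered. As the construction is symmetric in $X$ and $Y$, it is enough to check (i) and (ii) as written.

(i) The slice $W[x]$ is the union of the connected sets $B(b,D)$ over all $(a,b)\in R$ with $a\in B(x,D)$. Every $a\in B(x,D)$ occurs in such a pair. If two such pairs satisfy $d_X(a,a')<\varepsilon$, then $d_Y(b,b')<2D$, so $B(b,D)$ meets $B(b',D)$. Hence the component of $W[x]$ containing $B(b,D)$ depends only on $a$, and is a locally constant function of $a$. It is constant because $B(x,D)$ is connected, so $W[x]$ has exactly one component.

(ii) Given $x_0\in X$, choose $y_0$ with $(x_0,y_0)\in R$, and put $U=B(x_0,\varepsilon)$ and $V=B(y_0,4D)$. If $x\in U$ and $(x,y)\in B(a,D)\times B(b,D)$ with $(a,b)\in R$, then $y\in V$, because
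\begin{align*}
d_Y(y_0,y)&\leq d_X(x_0,x)+d_X(x,a)+\dis(R)+d_Y(b,y)\\
&<\varepsilon+D+\dis(R)+D=4D.\qedhere
\end{align*}
\end{proof}

\begin{note}\label{note:euclid}
Let $Y$ be the unit circle with the Euclidean metric, and let $X$ be a simply connected length space. The lower bound for $\dGH(X,Y)$ obtained in \cite[Section 2]{RM} is approximately $0.49165$. Our argument gives
\[
\dGH(X,Y)\geq D:=\frac{4\sqrt2}{9}\approx0.62854.
\]
Indeed, suppose some correspondence has $\dis(R)<2D$. Define $W$ as above, but replace $B(b,D)$ by the open arc of angular radius $\arcsin D$ centered at $b$. Two such arcs meet when $d_Y(b,b')<2D$, so the proof of (i) applies to both families of slices. In the proof of (ii) we have $d_Y(y_0,b)<3D$, so the angle between $y_0$ and $y$ is less than
\[
2\arcsin\tfrac{3D}{2}+\arcsin D=\pi.
\]
(For the equality, $\theta=\arcsin\frac{3D}{2}>\frac{\pi}{4}$ has $\cos\theta=\frac13$, so $\sin2\theta=D$.) We can thus take $V=Y\setminus\{-y_0\}$. With the spaces exchanged, (ii) holds with $V=X$. Theorem \ref{thm:slices} now gives $\pi_1(X)\cong\mathbb{Z}$, a contradiction. We do not claim that this bound is optimal.
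\end{note}

\section{A tree $\E$ at distance $\frac{\pi}{4}$ from $\Sph^1$}\label{sec:example}

In this section we take $\frac{\pi}{4}$ as the unit of length, so that $\Sph^1=\mathbb{R}/8\mathbb{Z}$. Let $\E$ be the tree formed by three segments $a,b,c$, of lengths $2,1,2$, glued at a common endpoint. It is geodesic and contractible. Write $a(s),b(s),c(s)$ for the points of these segments at distance $s$ from the common endpoint, and define a surjective, $1$-Lipschitz path $\gamma:[0,8]\to\E$ by
\[
\gamma(t)=
\begin{cases}
a(2-|t-1|),&0\leq t\leq3,\\
b(1-|t-4|),&3\leq t\leq5,\\
c(2-|t-7|),&5\leq t\leq8.
\end{cases}
\]

\begin{claim}\label{claim:dis}
The correspondence $\{(t\bmod 8,\gamma(t));t\in[0,8]\}$ between $\Sph^1$ and $\E$ has distortion at most $2$.
\end{claim}

In the original units the claim gives $\dGH(\E,\Sph^1)\leq\frac{\pi}{4}$. Corollary \ref{cor:circle} gives the opposite inequality, and Theorem \ref{thm:example} follows.

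\begin{proof}[Proof of Claim \ref{claim:dis}]
The endpoints $\gamma(0)=a(1)$ and $\gamma(8)=c(1)$ are at distance $2$. So are $\gamma(r)$ and $\gamma(r+4)$ for every $r\in[0,4]$, since for $r$ in $[0,1]$, $[1,3]$ and $[3,4]$ this pair is, respectively,
\[
\big(a(1+r),b(1-r)\big),\qquad\big(a(3-r),c(r-1)\big),\qquad\big(b(r-3),c(5-r)\big).
\]
Let $0\leq s\leq t\leq8$ and $\ell=t-s$. The distance from $s$ to $t$ in the circle is $m=\min(\ell,8-\ell)=4-|\ell-4|$. Going from $\gamma(s)$ to $\gamma(t)$ either directly or through $\gamma(0)$ and $\gamma(8)$, we get
\[
d_\E(\gamma(s),\gamma(t))\leq\min(\ell,\,8-\ell+2)\leq m+2.
\]
For the other inequality, choose an interval $[r,r+4]\subseteq[0,8]$ which contains or is contained in $[s,t]$. Then
\[
d_\E(\gamma(s),\gamma(t))\geq2-|s-r|-|t-(r+4)|=2-|\ell-4|=m-2.\qedhere
\]
\end{proof}

\end{document}
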